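\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}

\title[Subsets of $\F_p^n$ of bounded $\VC_2$-dimension]{A short proof of the structure theorem for\\ subsets of $\F_p^n$ of bounded $\VC_2$-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terry and Wolf proved that a subset of $\F_p^n$ of $\VC_2$-dimension at most $k$ agrees, outside a set of density $\mu$, with a union of atoms of a high-rank quadratic factor whose linear complexity $\ell$ is bounded and whose quadratic complexity $q$ satisfies $p^q\leq \mu^{-k-o(1)}$. We give a short proof of this theorem from the $U^3$ inverse theorem and the Sauer-Shelah lemma. It uses neither a strong regularity lemma, nor local uniformity norms, nor a Bogolyubov-Ruzsa lemma.

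The argument also gives better bounds. We obtain $p^q=O_{p,k}((\mu^{-1}\log (2/\mu))^k)$, and for linear rank functions we obtain a polynomial bound on $\ell$, in place of the triple exponential bound of Sheats and Terry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Green's arithmetic regularity lemma \cite{Green05} provides, for any subset of $G=\F_p^n$, a subspace of bounded codimension on most of whose cosets the set is Fourier uniform. The bound is necessarily of tower type. As in the case of graphs \cite{AFN,LS}, much more is true when some fixed pattern is forbidden. Say that $A\subseteq G$ has \emph{$\VC$-dimension at most $k$} if its translates shatter no set of size $k+1$. Alon, Fox and Zhao proved the following (in all abelian groups of bounded exponent); see also the independent work of Sisask \cite{Sisask}.

\begin{theorem}[Sets of bounded $\VC$-dimension \cite{AFZ}]\label{thm:afz}
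If $A\subseteq G=\F_p^n$ has $\VC$-dimension at most $k$ and $\mu\in(0,1)$, then $|A\Delta Y|\leq\mu|G|$ for some union $Y$ of cosets of a subspace of index at most $\mu^{-k-o(1)}$.
\end{theorem}

Here and below, $o(1)$ denotes a quantity depending only on $p$, $k$ and $\mu$ that tends to $0$ with $\mu$. The proof in \cite{AFZ} uses Haussler's packing lemma to show that many translations nearly preserve $A$, and a quantitative Bogolyubov-Ruzsa lemma to produce a subspace of such translations.

In quadratic Fourier analysis, cosets are replaced by the atoms of a \emph{quadratic factor}, that is, by the joint level sets of $\ell$ linear and $q$ quadratic forms. The pair $(\ell,q)$ is the \emph{complexity} of the factor, and its \emph{rank} is the least rank of a non-trivial linear combination of the quadratic forms (see Section \ref{subsec:factors}). The corresponding combinatorial hypothesis goes back to Shelah \cite{Shelah14}.

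\begin{definition}[$\VC_2$-dimension]\label{def:vc2}
A set $A\subseteq G$ has \emph{$t$-$\IP_2$} if there are $x,y\in G^t$ such that every matrix $S\in\{0,1\}^{t\times t}$ has the form $(1_A(z+x_i+y_j))_{i,j}$ for some $z\in G$. We write $\VC_2(A)\leq k$ if $A$ does not have $(k+1)$-$\IP_2$.
\end{definition}

Terry and Wolf \cite{TWstr} showed that a set of bounded $\VC_2$-dimension is close to a union of atoms of a high-rank quadratic factor of bounded complexity. They then showed \cite[Theorem 1.11]{TWquad} that one can insist on $p^q\leq\mu^{-k-o(1)}$, which gives a quadratic counterpart of Theorem \ref{thm:afz}. Their proof has several layers. The strong quadratic regularity lemma \cite{Green07} and a counting lemma for a local $U^3$ norm give an initial factor. Its atoms are classified as dense, sparse or intermediate, and a criterion for $\IP_2$ from \cite{TWstab} restricts the resulting 3-colouring of the set of labels. Finally, the argument of Alon, Fox and Zhao is extended to such colourings.

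For polynomial rank functions this gives a tower-type bound on $\ell$. Sheats and Terry \cite{ST} reduced it to a quadruple exponential, and to a triple exponential for linear rank functions. They obtain the initial factor from a cylinder regularity lemma and a local inverse theorem, and rely on \cite{TWstr,TWquad} for the remaining steps.

The purpose of this paper is to give a direct proof of the theorem of Terry and Wolf, in the following form. A \emph{growth function} is a non-decreasing function $\omega:[0,\infty)\to[0,\infty)$.

\begin{theorem}[Sets of bounded $\VC_2$-dimension]\label{thm:main}
Let $p>2$ be a prime and let $k\geq0$ be an integer. For every $\mu\in(0,1)$ and every growth function $\omega$ there is $C=C(p,k,\mu,\omega)$ such that the following holds for all sufficiently large $n$.

If $A\subseteq G=\F_p^n$ and $\VC_2(A)\leq k$, then there is a quadratic factor $\calB$ on $G$ of complexity $(\ell,q)$, with $\ell,q\geq1$, such that
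\begin{enumerate}
\item $\ell\leq C$ and $p^q=O_{p,k}\big((\mu^{-1}\log(2/\mu))^k\big)$, so that $q\leq\log_p(\mu^{-k-o(1)})$;
\item the rank of $\calB$ is at least $\omega(\ell+q)$;
\item $|A\Delta Y|\leq\mu|G|$ for some union $Y$ of atoms of $\calB$.
\end{enumerate}
Moreover, suppose that $\omega(x)\leq cx^d$ for all $x\geq1$, where $c$ and $d$ are positive integers. Then one can take $C=(2/\mu)^{O(1)}$ if $d=1$ and $C=\exp((2/\mu)^{O(1)})$ if $d\geq2$, with implied constants depending only on $p,k,c,d$.
\end{theorem}

We keep the overall plan of \cite{TWquad}: pass to the space of labels of an initial factor, find a subspace of small index among the quadratic labels, and pull it back to $G$. Two changes account for the simplification.

First, we never count configurations inside prescribed atoms. Let $F$ be the function recording the density of $A$ on each atom. A single average over the whole group shows that a random $(k+1)$-tuple of labels is only weakly shattered by the translates of $F$ in the quadratic directions (Proposition \ref{prop:transfer}). This is an averaged form of the criterion \cite[Theorem 4.9]{TWquad}. Because the average is global, it is controlled by the ordinary $U^3$ norm, and a weak decomposition of $1_A$ suffices.

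Second, we read off the subspace from the Fourier transform of $F$ (Theorem \ref{thm:config}). We sample labels and apply the Sauer-Shelah lemma, as in Dudley's proof of his packing bound \cite{Dudley}, and deduce that a random sample of frequencies of $F$ often has small span. It follows that one small subspace carries almost all of the spectrum. This last step is in the spirit of Karger's contraction argument \cite{Karger} and its version for linear codes \cite{KPS}. The same calculation shows that $F$ is nearly $\{0,1\}$-valued, so atoms of intermediate density need no separate treatment.

Apart from the Cauchy-Schwarz inequality and basic Fourier analysis, we use two results without proof: the Sauer-Shelah lemma (Lemma \ref{lem:sauer}) and the $U^3$ inverse theorem (Theorem \ref{thm:inverse}). The polynomial bound in the latter matters only for the last assertion of Theorem \ref{thm:main}.

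\textbf{Outline of the paper.} Section \ref{sec:config} proves the structure theorem for functions on the space of labels. Section \ref{sec:transfer} collects the facts we need about quadratic factors and shows that bounded $\VC_2$-dimension implies the hypothesis of that theorem. The two parts are combined in Section \ref{sec:proof}.

\textbf{Notation.} We write $[m]=\{1,\dots,m\}$ and $e_p(x)=e^{2\pi ix/p}$, and $\E$ denotes a uniform average. For a function $u$ with values in $[0,1]$ we put $u_1=u$ and $u_0=1-u$. For $h\in\F_p^q$ we put $h^\perp=\{\xi\in\F_p^q:\xi\cdot h=0\}$, and similarly for subspaces. Distances between probability distributions are measured in $\ell^1$.

\section{A sampling version of the Alon-Fox-Zhao theorem}\label{sec:config}

Throughout this section $p$ is any prime, $\Omega=\F_p^\ell\times\F_p^q$, and $F:\Omega\to[0,1]$. We identify $H=\F_p^q$ with the subspace $\{0\}\times\F_p^q$ of $\Omega$. We begin by measuring the extent to which the translates of $F$ by $H$ shatter a tuple.

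\begin{definition}[Shattering density]\label{def:beta}
For $a\in\Omega^m$, define a probability distribution $P_a$ on $\{0,1\}^m$ by
\[
P_a(\sigma)=\E_{h\in H}\prod_{j=1}^mF_{\sigma_j}(a_j+h).
\]
Set $\beta(a)=\min_\sigma P_a(\sigma)$ and $\beta_t(F)=\E_{a\in\Omega^t}\,\beta(a)$.
\end{definition}

Thus $P_a$ is obtained by choosing $h$ at random and then tossing independent coins with biases $F(a_j+h)$. Its marginal on a set $J\subseteq[m]$ of coordinates is $P_{a|_J}$.

\begin{theorem}[Functions of small shattering density]\label{thm:config}
Let $k\geq0$ and $m\geq1$ be integers, and put $N=8(m+1)^k$. If $\beta_{k+1}(F)\leq\frac12m^{-k-1}$, then there are a subspace $H'\leqslant H$ of index at most $N$ in $H$ and a union $\bY\subseteq\Omega$ of cosets of $H'$ such that
\[
\E_{a\in\Omega}|F(a)-1_{\bY}(a)|\leq\frac{4p^2\log N}{m}.
\]
\end{theorem}

Recall that $\calF\subseteq\{0,1\}^m$ \emph{shatters} $J\subseteq[m]$ if every element of $\{0,1\}^J$ is the restriction of a member of $\calF$.

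\begin{lemma}[Sauer-Shelah \cite{Sauer,Shelah72}]\label{lem:sauer}
If $\calF\subseteq\{0,1\}^m$ shatters no set of size $k+1$, then $|\calF|\leq\sum_{i\leq k}\binom mi\leq(m+1)^k$.
\end{lemma}

Our first step is to bound from below the $m$th moment of the \emph{agreement}
\[
\gamma(h)=\E_{a\in\Omega}\big(F_0(a)F_0(a+h)+F_1(a)F_1(a+h)\big).
\]

\begin{lemma}[Collisions]\label{lem:collide}
Under the hypotheses of Theorem \ref{thm:config}, $\E_{h\in H}\gamma(h)^m\geq2/N$.
\end{lemma}

\begin{proof}
Fix $a\in\Omega^m$. For each $J\subseteq[m]$ of size $k+1$, choose $\sigma^J\in\{0,1\}^J$ with $P_{a|_J}(\sigma^J)=\beta(a|_J)$. Let $\calF_a$ consist of those $\sigma\in\{0,1\}^m$ with $\sigma|_J\neq\sigma^J$ for every $J$. No such $J$ is shattered by $\calF_a$, so $|\calF_a|\leq(m+1)^k$. By the union bound,
\[
\E_aP_a(\calF_a)\geq1-\binom m{k+1}\beta_{k+1}(F)\geq\frac12.
\]
Two applications of the Cauchy-Schwarz inequality now give
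\[
\E_a\sum_\sigma P_a(\sigma)^2\geq\frac{\E_aP_a(\calF_a)^2}{(m+1)^k}\geq\frac1{4(m+1)^k}=\frac2N.
\]
Since the $a_j$ are independent, the left-hand side equals
\[
\E_{h,h'\in H}\prod_{j=1}^m\E_{a_j\in\Omega}\sum_{s\in\{0,1\}}F_s(a_j+h)F_s(a_j+h')=\E_{h,h'\in H}\gamma(h'-h)^m.\qedhere
\]
\end{proof}

The next lemma takes the place of the Bogolyubov-Ruzsa lemma.

\begin{lemma}[Random spans]\label{lem:span}
Let $m,N\geq1$, with $m$ an integer, and let $\lambda$ be a non-negative measure on $\F_p^q$ of total mass at most $1$. If $\E_{h\in H}\lambda(h^\perp)^m\geq2/N$, then there is a subspace $V\leqslant\F_p^q$ with $|V|\leq N$ and $1-\lambda(V)\leq2(\log N)/m$.
\end{lemma}

\begin{proof}
Let $\theta$ be the least value of $1-\lambda(V)$ over subspaces with $|V|\leq N$. Put $w(V)=1/|V|$ if $|V|\leq N$, and $w(V)=0$ otherwise. Adjoining a vector outside $V$ at least halves $w(V)$, so for every subspace $V$,
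\begin{equation}\label{eq:contract}
\sum_\xi\lambda(\xi)\,w(V+\langle\xi\rangle)\leq\Big(\lambda(V)+\frac{1-\lambda(V)}2\Big)w(V)\leq\Big(1-\frac\theta2\Big)w(V).
\end{equation}
A random $h\in H$ is orthogonal to $V$ with probability $1/|V|\leq1/N+w(V)$. Expanding the $m$th power and using \eqref{eq:contract} $m$ times, we obtain
\[
\frac2N\leq\E_h\lambda(h^\perp)^m=\sum_{\xi_1,\dots,\xi_m}\frac{\lambda(\xi_1)\cdots\lambda(\xi_m)}{|\langle\xi_1,\dots,\xi_m\rangle|}\leq\frac1N+\Big(1-\frac\theta2\Big)^m.
\]
Hence $e^{-\theta m/2}\geq1/N$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:config}]
Let $\alpha=\E F$, and define a measure $\nu$ on $\F_p^q$ by
\[
\nu(\xi)=\E_{b\in\F_p^\ell}\big|\E_{h\in H}F(b,h)e_p(-\xi\cdot h)\big|^2.
\]
By Parseval's identity on each coset of $H$,
\begin{equation}\label{eq:parseval}
\E_aF(a)F(a+h)=\sum_\xi\nu(\xi)\cos(2\pi\,\xi\cdot h/p),
\end{equation}
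and in particular $\nu(\F_p^q)=\E F^2\leq\alpha$. For $j\not\equiv0\pmod p$ we have $2-2\cos(2\pi j/p)=4\sin^2(\pi j/p)\geq p^{-2}$. Therefore
\begin{align*}
1-\gamma(h)&=2\alpha-2\E_aF(a)F(a+h)\\
&=2\big(\alpha-\nu(\F_p^q)\big)+\sum_\xi\nu(\xi)\big(2-2\cos(2\pi\,\xi\cdot h/p)\big)\geq p^{-2}\big(\alpha-\nu(h^\perp)\big).
\end{align*}
Let $\lambda$ be the sum of $p^{-2}\nu$ and a point mass of size $1-p^{-2}\alpha$ at the origin. Then $1-\lambda(V)=p^{-2}(\alpha-\nu(V))$ for every subspace $V$. Thus $\lambda$ has total mass at most $1$, and $0\leq\gamma(h)\leq\lambda(h^\perp)$. Lemmas \ref{lem:collide} and \ref{lem:span} now provide a subspace $V$ with
\[
|V|\leq N\qquad\text{and}\qquad\alpha-\nu(V)\leq2p^2(\log N)/m.
\]

Let $H'=V^\perp$, which has index $|V|$ in $H$. Put $F'(a)=\E_{h\in H'}F(a+h)$ and $\bY=\{a:F'(a)>1/2\}$. Averaging \eqref{eq:parseval} over $h\in H'$ gives $\E (F')^2=\nu(V)$. Since $1_\bY$ is constant on cosets of $H'$,
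\[
\E|F-1_\bY|=\E\min(F',1-F')\leq2\,\E F'(1-F')=2(\alpha-\nu(V))\leq\frac{4p^2\log N}m.\qedhere
\]
\end{proof}

\begin{remark}
If $\ell=0$ and $F$ is the indicator function of a set of $\VC$-dimension at most $k$, then $\beta_{k+1}(F)=0$. Theorem \ref{thm:config} therefore contains Theorem \ref{thm:afz}, with index $O_{p,k}((\mu^{-1}\log(2/\mu))^k)$.
\end{remark}

\section{From $\VC_2$-dimension to shattering density}\label{sec:transfer}

From now on $p$ is odd and $G=\F_p^n$. The material in Sections \ref{subsec:factors} and \ref{subsec:weak} is standard, and is adapted from \cite[Section 3]{Green07}. We include proofs because we measure rank on a subspace.

\subsection{Quadratic factors}\label{subsec:factors}

\begin{definition}[Quadratic factor and its rank]
A \emph{quadratic factor} $\calB=(L,Q)$ of \emph{complexity} $(\ell,q)$ consists of a surjective linear map $L:G\to\F_p^\ell$ and a map $Q(x)=(x^TM_1x,\dots,x^TM_qx)$, where the $M_s$ are symmetric $n\times n$ matrices. Its \emph{atoms} are the fibres of
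\[
\Phi=(L,Q):G\to\Omega=\F_p^\ell\times\F_p^q.
\]
For $\xi\in\F_p^q$ let $M_\xi=\sum_s\xi_sM_s$. The \emph{rank of $\calB$ on a subspace $V\leqslant G$} is $\min_{\xi\neq0}\dim(M_\xi V)$, understood to be infinite if $q=0$. The \emph{rank} of $\calB$ is its rank on $G$.
\end{definition}

Passing to a subspace of codimension $j$ in $V$ cannot increase the rank, and lowers it by at most $j$. One factor \emph{refines} another if its partition into atoms does.

\begin{lemma}[Raising the rank]\label{lem:rank}
Let $\rho$ be a growth function, and let $\tau^j$ denote the $j$th iterate of $\tau(x)=x+\rho(x)$. Every factor of complexity $(\ell,q)$ has a refinement $(L',Q')$ of complexity $(\ell',q')$ whose rank on $\ker L'$ is at least $\rho(\ell'+q')$, where $\ell'\geq\ell$, $q'\leq q$ and $\ell'+q'\leq\tau^q(\ell+q)$.
\end{lemma}

\begin{proof}
Suppose that $W=\ker L$ satisfies $\dim(M_\xi W)<\rho(\ell+q)$ for some $\xi$ with $\xi_s\neq0$. Extend $L$ so that its kernel becomes $W\cap\ker M_\xi$, which takes $\dim(M_\xi W)$ new linear forms, and discard $M_s$. The function $x^TM_\xi x$ is constant on cosets of the new kernel, so $x^TM_sx$ is constant on the new atoms. We have therefore passed to a refinement. This step lowers $q$ by one and replaces $\ell+q$ by at most $\tau(\ell+q)$, and it can be performed at most $q$ times.
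\end{proof}

For $x,v\in G$, write
\begin{equation}\label{eq:derivative}
\partial_vQ(x)=Q(x+v)-Q(x)=Q(v)+2(x^TM_sv)_{s\in[q]}\in H=\F_p^q.
\end{equation}
Given a subspace $V\leqslant G$ and a tuple $x\in G^t$, let $\Delta_V(x)$ be the distance from uniform of the distribution of $(\partial_vQ(x_1),\dots,\partial_vQ(x_t))\in H^t$, where $v$ is uniform in $V$.

\begin{lemma}[Equidistribution]\label{lem:equi}
Suppose that $\calB$ has rank at least $r$ on $V$. Then
\begin{enumerate}
\item $\E_{x\in G^t}\Delta_V(x)\leq p^{(tq-r)/2}$;
\item if $V=\ker L$ and $x$ is uniform in $G$, then the distribution of $\Phi(x)$ is within $p^{(q-r)/2}$ of the uniform distribution on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality and Parseval's identity,
\[
\Delta_V(x)^2\leq\sum_{0\neq(\xi^1,\dots,\xi^t)\in H^t}\Big|\E_{v\in V}\,e_p\Big(\sum_i\xi^i\cdot\partial_vQ(x_i)\Big)\Big|^2.
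\]
Consider one term, and choose $i$ with $\xi^i\neq0$. Expand the square as an average over $v,v'\in V$, and average over $x_i$. By \eqref{eq:derivative}, and since $p$ is odd, a pair $(v,v')$ contributes zero unless $M_{\xi^i}(v-v')=0$. This has probability at most $p^{-r}$. Hence $\E_x\Delta_V(x)^2\leq p^{tq-r}$, which gives (i).

For (ii), note that $\Phi(x)$ has the same distribution as $\Phi(x+v)=\Phi(x)+\partial_vQ(x)$ with $v$ uniform in $\ker L$. By (i) with $t=1$, this is within $p^{(q-r)/2}$ of the distribution of $\Phi(x)+h$ with $h$ uniform in $H$. The latter is uniform on $\Omega$ because $L$ is surjective.
\end{proof}

\subsection{A weak decomposition}\label{subsec:weak}

For real-valued $f$, the $U^3$ norm is defined by
\[
\|f\|_{U^3}^8=\E_{x,h_1,h_2,h_3\in G}\prod_{I\subseteq[3]}f\Big(x+\sum_{i\in I}h_i\Big).
\]
Applying the Cauchy-Schwarz inequality once in each variable gives the familiar bound
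\begin{equation}\label{eq:box}
\big|\E_{x,y,z\in G}f(x+y+z)\,b_1(x,y)\,b_2(x,z)\,b_3(y,z)\big|\leq\|f\|_{U^3}
\end{equation}
whenever $|b_1|,|b_2|,|b_3|\leq1$. The inverse theorem for this norm is due to Green and Tao \cite{GT}. We quote it with the bound of Gowers, Green, Manners and Tao \cite[Corollary 1.2]{GGMT}.

\begin{theorem}[$U^3$ inverse theorem]\label{thm:inverse}
There is a constant $c_p\geq1$ with the following property. If $0<\eta\leq1/2$ and $f:G\to[-1,1]$ has $\|f\|_{U^3}\geq\eta$, then $|\E_xf(x)e_p(-\phi(x))|\geq\eta^{c_p}$ for some polynomial $\phi:G\to\F_p$ of degree at most $2$.
\end{theorem}

We write $\E(1_A|\calB)$ for the function whose value on each atom is the density of $A$ there.

\begin{lemma}[Weak decomposition]\label{lem:weak}
Let $0<\eta\leq1/2$, $r\geq1$ and $D=\eta^{-2c_p}$. For every $A\subseteq G$ there is a factor $\calB=(L,Q)$ of complexity $(\ell,q)$ and rank at least $r$ on $\ker L$ such that
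\[
q\leq D,\qquad\ell+q\leq D(2+Dr),\qquad\|1_A-\E(1_A|\calB)\|_{U^3}\leq\eta.
\]
\end{lemma}

\begin{proof}
Start with the trivial factor. If $g=\E(1_A|\calB)$ satisfies $\|1_A-g\|_{U^3}>\eta$, apply Theorem \ref{thm:inverse} to $1_A-g$. Adjoin to $\calB$ the quadratic part of $\phi$, and also its linear part unless this is already a function of $L$. Then apply Lemma \ref{lem:rank} with $\rho\equiv r$. Since $\phi$ is constant on the atoms of the resulting factor $\calB'$, the function $g'=\E(1_A|\calB')$ satisfies
\[
\E (g')^2-\E g^2=\E(g'-g)^2\geq|\E(g'-g)e_p(-\phi)|^2=|\E(1_A-g)e_p(-\phi)|^2\geq1/D.
\]
As $0\leq\E g^2\leq1$, the process stops after at most $D$ steps. Each step raises $q$ by at most $1$, and hence raises $\ell+q$ by at most $2+Dr$.
\end{proof}

\subsection{Counting grids}

We come to the only place where $\VC_2$-dimension is used. The underlying observation is that, once $y_1,\dots,y_t$ are fixed, translation by a suitable subspace shifts the labels of the $t$ rows of the grid $(x_i+y_j)$ by nearly independent elements of $H$, one for each row. If every pattern is likely in each row separately, then every pattern occurs in the grid.

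\begin{proposition}[Bounded $\VC_2$-dimension gives small shattering density]\label{prop:transfer}
Suppose that $A\subseteq G$ has $\VC_2(A)\leq k$, and let $t=k+1$ and $0<\eta<1$. Let $\calB=(L,Q)$ be a factor of complexity $(\ell,q)$ whose rank on $\ker L$ is at least $r=2tq+2\log_p(1/\eta)$. If $F:\Omega\to[0,1]$ satisfies $\|1_A-F\circ\Phi\|_{U^3}\leq\eta$, then
\[
\beta_t(F)\leq2^{t+2}\eta^{1/t}.
\]
\end{proposition}

\begin{proof}
Let $f=1_A$ and $g=F\circ\Phi$. For $u\in\{f,g\}$, $S\in\{0,1\}^{t\times t}$ and $x,y\in G^t$, put
\[
u_S(z;x,y)=\prod_{i,j\in[t]}u_{S_{ij}}(z+x_i+y_j),\qquad\Lambda_u(S;x,y)=\E_{z\in G}\,u_S(z;x,y).
\]
We estimate $\Theta=\E_{x,y}\min_S\Lambda_g(S;x,y)$ in two ways.

\emph{Upper bound.} Since $A$ does not have $t$-$\IP_2$, for all $x,y$ there is some $S$ with $\Lambda_f(S;x,y)=0$. Thus
\[
\Theta\leq\sum_S\E_{x,y}|\Lambda_g(S;x,y)-\Lambda_f(S;x,y)|.
\]
Fix $S$, replace the absolute value by multiplication by a sign depending on $x$ and $y$, and telescope $g_S-f_S$ into $t^2$ terms. Each term has one factor $\pm(g-f)(z+x_i+y_j)$. Once all variables other than $z,x_i,y_j$ are fixed, every other factor, including the sign, is bounded by $1$ and depends on at most two of these three. By \eqref{eq:box}, each term contributes at most $\eta$. Hence
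\begin{equation}\label{eq:upper}
\Theta\leq2^{t^2}t^2\eta.
\end{equation}

\emph{Lower bound.} Fix $y$, and let
\[
V=\{v\in\ker L:\ y_j^TM_sv=0\text{ for all }j\in[t],\ s\in[q]\}.
\]
The rank of $\calB$ on $V$ is at least $r-tq$, so $\E_x\Delta_V(x)\leq\eta$ by Lemma \ref{lem:equi}(i). We have $\Lambda_g(S;x,y)=\E_{z\in G}\E_{v\in V}\,g_S(z+v;x,y)$. Moving the minimum over $S$ inside the average over $z$, and then absorbing $z$ into each $x_i$, we find that
\begin{equation}\label{eq:localise}
\E_x\min_S\Lambda_g(S;x,y)\geq\E_x\min_S\E_{v\in V}\,g_S(v;x,y).
\end{equation}
For $v\in V$, equation \eqref{eq:derivative} gives $\partial_vQ(x_i+y_j)=\partial_vQ(x_i)$, and so
\[
\Phi(v+x_i+y_j)=\Phi(x_i+y_j)+\partial_vQ(x_i).
\]
Write $a(w,y)=(\Phi(w+y_1),\dots,\Phi(w+y_t))\in\Omega^t$ for $w\in G$, and let $S_i$ be the $i$th row of $S$. By the definition of $\Delta_V(x)$, for every $S$ we have
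\begin{align*}
\E_{v\in V}\,g_S(v;x,y)+\Delta_V(x)&\geq\E_{h_1,\dots,h_t\in H}\prod_{i,j}F_{S_{ij}}\big(\Phi(x_i+y_j)+h_i\big)\\
&=\prod_iP_{a(x_i,y)}(S_i)\geq\prod_i\beta(a(x_i,y)).
\end{align*}
As the $x_i$ are independent, the right-hand side of \eqref{eq:localise} is at least $(\E_w\beta(a(w,y)))^t-\eta$. Averaging over $y$ and using Jensen's inequality, we obtain
\begin{equation}\label{eq:lower}
\Theta\geq\big(\E_{w,y}\,\beta(a(w,y))\big)^t-\eta.
\end{equation}

The points $w+y_j$ are independent and uniform in $G$. By Lemma \ref{lem:equi}(ii), the distribution of $a(w,y)$ is therefore within $t\eta$ of uniform on $\Omega^t$. Comparing \eqref{eq:upper} with \eqref{eq:lower}, and using $t^2+1\leq3^t$ and $t\leq2^t$, we conclude that
\[
\beta_t(F)\leq\big((2^{t^2}t^2+1)\eta\big)^{1/t}+t\eta\leq2^{t+2}\eta^{1/t}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

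\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $t=k+1$, $m=\lceil K\mu^{-1}\log(2/\mu)\rceil$ and $N=8(m+1)^k$, where $K=K(p,k)$ is large enough that $4p^2(\log N)/m\leq\mu/2$ for all $\mu\in(0,1)$. Let
\[
\eta=(2^{t+3}m^t)^{-t},\qquad D=\eta^{-2c_p},\qquad r=2tD+2\log_p(1/\eta),
\]
and note that $\eta\leq1/(2m)\leq\mu/2$.

Let $\calB_0=(L,Q)$ be the factor given by Lemma \ref{lem:weak}, of complexity $(\ell_0,q_0)$, and let $\Phi:G\to\Omega$ be the associated map. Let $F(a)$ be the density of $A$ on $\Phi^{-1}(a)$, or $0$ if this atom is empty, so that $F\circ\Phi=\E(1_A|\calB_0)$. Since $q_0\leq D$, Proposition \ref{prop:transfer} applies, and gives
\[
\beta_t(F)\leq2^{t+2}\eta^{1/t}=\tfrac12m^{-t}.
\]
By Theorem \ref{thm:config}, there are a subspace $H'\leqslant H$ of codimension $q_1\leq\log_pN$ and a union $\bY$ of its cosets with $\E|F-1_\bY|\leq\mu/2$. Set $Y=\Phi^{-1}(\bY)$. Counting atom by atom and using Lemma \ref{lem:equi}(ii), we get
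\[
\frac{|A\Delta Y|}{|G|}=\E_{x\in G}|F(\Phi(x))-1_\bY(\Phi(x))|\leq\frac\mu2+\eta\leq\mu.
\]

Let $\xi^1,\dots,\xi^{q_1}$ be a basis of $(H')^\perp$. Whether $x\in Y$ depends only on $L(x)$ and the numbers $\xi^i\cdot Q(x)=x^TM_{\xi^i}x$. Hence $Y$ is a union of atoms of the factor of complexity $(\ell_0,q_1)$ given by $L$ and $M_{\xi^1},\dots,M_{\xi^{q_1}}$. If $\ell_0=0$, adjoin any non-zero linear form. Now apply Lemma \ref{lem:rank} with $\rho=\omega$. This yields a refinement $\calB$ of complexity $(\ell,q)$ and rank at least $\omega(\ell+q)$, with $\ell\geq1$, $p^q\leq N$ and
\[
\ell+q\leq C:=\tau^j(x_0),\qquad\text{where}\quad j=\lfloor\log_pN\rfloor,\quad x_0=D(2+Dr)+1,
\]
and $\tau(x)=x+\omega(x)$. If $q=0$, adjoin the identity matrix, whose rank $n$ is at least $\omega(C+1)$ for large $n$. In either case $Y$ is a union of atoms of $\calB$, and $p^q\leq pN=O_{p,k}((\mu^{-1}\log(2/\mu))^k)$. This proves (i), (ii) and (iii).

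Finally, $x_0\leq(2/\mu)^{O_{p,k}(1)}$ and $j=O_{p,k}(\log(2/\mu))$. If $\omega(x)\leq cx^d$ for $x\geq1$, then $\tau(x)\leq(1+c)x^d$ in this range. It follows that $C\leq(1+c)^jx_0$ when $d=1$, and that $C\leq((1+c)x_0)^{d^j}$ when $d\geq2$. These are the stated bounds.
\end{proof}

\end{document}
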